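# Elastic Deformations in a Disordered Long-Range Magnet: Rigorous Critical and Tricritical Behavior of the Hierarchical Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compressible Ising-type magnet with frozen disorder and long-range interactions is analyzed rigorously on a hierarchical lattice with large blocks. No loop expansion or resummation is needed. Where the pure specific heat diverges, any positive magnetoelastic coupling makes the transition of the pure system first order. Disorder of variance $\Delta$ makes the specific heat finite and restores a continuous transition up to a coupling of order $\Delta$. Below this threshold the critical behavior is that of the rigid disordered system. The critical line is shown to end at a critical end point near the mean-field boundary, and at a tricritical point near the Harris boundary.

Ferromagnetic couplings that decay as $r^{-d-\sigma}$ produce non-classical exponents once $\sigma>d/2$ [1]. Frozen impurities alter these exponents when the pure specific heat diverges [2, 3]. The most accurate estimates for the disordered long-range model come from resummed three-loop series [4]. The general rigorous constraint is $\nu\ge2/d$ for a finite-size correlation length [5], which does not exclude a divergent specific heat.

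Such a divergence makes the transition of a compressible crystal first order at constant pressure [6] and renormalizes its exponents at constant volume [7]. The crossover exponent of the elastic coupling is $\alpha$ [8, 9], and for $\alpha<0$ the renormalized exponents are expected at a tricritical point [10].

Shapir and Galam [11] argued, at leading order of the $\sqrt\varepsilon$-expansion, that disorder protects a short-range magnet against weak compressibility. They expected the continuous transition to end at a tricritical point. For long-range interactions, Belim [12] reached the opposite conclusion on stability. His two-loop calculation makes the rigid disordered fixed point unstable, so that strains change both critical and tricritical behavior.

Here the question is decided, with proofs, for the hierarchical version [13, 14] of the model of [12]. The block side $L$ is large and
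$$g=L^{\sigma-d/2}>1$$
is fixed but arbitrary. This includes strongly coupled fixed points, on both sides of the value $g_c$ at which the pure exponent $\alpha$ changes sign. We prove that weak strains do not change the critical behavior of the disordered system, find the order of magnitude of the threshold coupling, and show that the critical line need not end at a tricritical point. The large-block limit is modeled on the hierarchical mean-field limit of [15]. Iterating the distribution of the disorder follows [16].

Group $N$ sites into nested blocks, each consisting of $B=L^d$ blocks of the preceding level. The Hamiltonian, in units of temperature, is
$$H=\sum_i\Big[\frac u{24}S_i^4-\frac{t+\varepsilon_i}2S_i^2-hS_i\Big]-\frac J2\sum_{k\ge1}\ \sum_{b\text{ of level }k}Y_b^2-\frac{\kappa}{2N}\mathcal E^2,\tag1$$
where
$$Y_b=L^{-k(d+\sigma)/2}\sum_{i\in b}S_i,\qquad \mathcal E=\frac12\sum_iS_i^2,\qquad J=1+L^\sigma .$$
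Here $S_i\in\mathbb R$, $u>0$, and $t$ increases toward the ordered phase. The $\varepsilon_i$ are independent centered Gaussians of variance $\Delta\in[0,1]$, and $\mathbb E$ averages over them. Two sites whose smallest common block has side $r$ are coupled with strength of order $Jr^{-d-\sigma}$.

The last term of (1) is what remains after integration over the strains. In the notation of Eq. (6) of [12], $u=24v_0$ and $\kappa=4(w_0-z_0)$. The rigid system has $\kappa=0$, and constant volume gives $\kappa<0$. We take $\kappa<u/3$, which ensures stability.

Throughout, $L$ is sufficiently large in terms of $d,g,u,\Delta$. The symbol $o(1)$ refers to $L\to\infty$ and is uniform in the level. Constants $C$ do not depend on $L$, $\Delta$ or the level, and are locally uniform in $g$ (away from $g_c$ in Lemma 5 and its consequences).

Let $f(t,h)$ and $f_\kappa(t,h)$ be the limits of $N^{-1}\ln Z$ for the rigid and compressible systems. Let $f_n$ be the averaged rigid quantity for an isolated block of level $n$. By the Schwarz inequality,
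$$0\le\frac J2\sum_{k>n}\sum_{b\text{ of level }k}Y_b^2\le\sum_{b\text{ of level }n}Y_b^2\le L^{-n\sigma}\sum_iS_i^2.\tag2$$
With the law of large numbers, this shows that $f$ exists almost surely and that $f_n(t,h)\le f(t,h)\le f_n(t+2L^{-n\sigma},h)$. In particular $f\sim3t^2/2u$ as $t\to+\infty$.

The elastic term is removed by the standard formula
$$f_\kappa(t,h)=\operatorname*{ext}_{t'}\Big[f(t',h)-\frac{(t'-t)^2}{2\kappa}\Big],\tag3$$
with a maximum for $\kappa>0$ and a minimum for $\kappa<0$. For $\kappa>0$ it follows from Gaussian linearization and Laplace's method. For $\kappa<0$ the upper bound follows from $\kappa\mathcal E^2/2N\le(t'-t)\mathcal E-N(t'-t)^2/2\kappa$. For the lower bound, apply Jensen's inequality with independent level-$n$ blocks at the $t'$ solving $t'-t=\kappa\,\partial_{t'}f_n$, and let $n\to\infty$.

The spontaneous magnetizations $\mathcal M$ and $\mathcal M_\kappa$ are the right derivatives of $f$ and $f_\kappa$ at $h=0$. By the Griffiths inequalities, $[f(t',h)-f(t',0)]/h$ increases with $t'$. Inserting the optimizers at fields $0$ and $h$ into (3) therefore gives
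$$\mathcal M(t'_--0)\le\mathcal M_\kappa(t)\le\mathcal M(t'_++0),\tag4$$
where $t'_\pm$ are the extreme optimizers at $h=0$. From now on $h=0$ unless stated otherwise.

We next derive the exact renormalization-group transformation of the rigid system. Let $p_k$ be the density of $Y_b+J^{-1/2}G$ in an isolated level-$k$ block, where $G$ is an independent standard Gaussian. It is random through the $\varepsilon_i$, and $P_k$ denotes its law. Write $p(\phi)=\int\phi p\,dx$, and put
$$\|p\|=\int e^{x^2}|p|\,dx,\qquad a=p(x^2)-1,\qquad b=3p(x^2)^2-p(x^4),$$
$$F_p(s)=e^{-s^2/2}p(e^{sx}),\qquad \tau=JL^{-(d+\sigma)/2}.$$
Then $B\tau^4\to g^2$ and $B\tau^2\sim gB^{1/2}$.

The Gaussian kernel of $J^{-1/2}G$ cancels the weight $e^{JY^2/2}$. Since $J(1+L^{-\sigma})=B\tau^2$, the result is
$$p_{k+1}(x)=\frac{\sqrt{J/2\pi}}{Z_{k+1}}\prod_{i=1}^BF_{p_{k,i}}(\tau x).\tag5$$
The $p_{k,i}$ are independent with law $P_k$, and $Z_{k+1}\ge1$ is the factor gained by the partition function. Hence
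$$f=\sum_{k\ge0}B^{-k}\varphi_k,\qquad \varphi_0=f_0,\qquad \varphi_k=\mathbb E\ln Z_k\ge0\quad(k\ge1).$$

The GHS inequality for $\phi^4$ ferromagnets [17] says that third cumulants are nonpositive in a nonnegative field. Consequently $s^{-2}\ln F_p(s)$ is nonincreasing for $s>0$. Let $\mathcal K$ be the class of laws of even densities with this property and with $\mathbb E\|p\|\le K$, $\mathbb Eb\ge1/K$. For such a law define the vertices
$$\mu=B\tau^2\,\mathbb Ea,\qquad U=B\tau^4\,\mathbb Eb,\qquad v=B\tau^4\operatorname{Var}a,\qquad w=v/U.\tag6$$
Let $\omega$ be the normalized product of $B'$ independent factors $F_{p_i}(\tau x)$, where $B-3\le B'\le B$.

**Lemma 1.** *For fixed $\ell,j\ge1$ and laws in $\mathcal K$,*
$$\mathbb E\,\omega(e^{\ell x^2})^j\le Ce^{C\mu_+},\qquad\Big|\mathbb E\ln\int\prod_iF_{p_i}(\tau x)\,dx\Big|\le C(1+\mu^2).\tag7$$
*If $(\mu,U,v)$ converges as $L\to\infty$, then $\omega$ converges in law, for the norm $\|\cdot\|$, to the density proportional to $\exp(Ax^2/2-Ux^4/24)$. Here $A$ is Gaussian with mean $\mu$ and variance $v$.*

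*Proof.* Put $\psi_i(s)=s^{-2}\ln F_{p_i}(s)$. Then $-1/2\le\psi_i\le a_i/2$, $e^{a_i}\le\|p_i\|$, and
$$\psi_i(s)=a_i/2-b_is^2/24+O(\|p_i\|s^4)\quad(|s|\le1),\qquad \psi_i(s)\le s^{-2}\ln\|p_i\|-1/4.\tag8$$
Thus $\omega\propto e^{x^2\Psi(x)}$, where $\Psi(x)=\tau^2\sum_i\psi_i(\tau x)$ decreases with $|x|$.

Let $R$ be the first $x\ge1$ with $\Psi(x)\le-\ell-1$. The weight is at least $e^{x^2\Psi(R)}$ for $|x|\le R$ and at most this for $|x|\ge R$. This gives $\omega(e^{\ell x^2})\le2e^{\ell R^2}$.

For $\tau x\le4\sqrt{\ln K}$, (8) and monotonicity give $\mathbb E\Psi(x)\le\mu_+/2-x^2/C$. For fixed $\lambda$, the centered exponential moment of $\lambda\tau^2\psi_i$ is at most $e^{C\lambda^2\tau^4}$. Chernoff's inequality then yields
$$\Pr(R>x)\le C_\lambda\exp[\lambda(\mu_+/2-x^2/C)].\tag9$$
For larger $x$, the event $R>x$ forces $\sum_i\ln\|p_i\|\ge B'\tau^2x^2/8$. This has probability at most $K^{B'}e^{-B'\tau^2x^2/8}\le e^{-B'\tau^2x^2/16}$, so (9) persists. Taking $\lambda$ large proves the first bound in (7).

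The logarithm in the second bound is at most $C+\ln R+R^2\Psi(0)_+$, whose mean is at most $C(1+\mu_+^2)$. Jensen's inequality on $[-1,1]$ and (8) give the lower bound.

Finally, $\tau^2\sum a_i$ obeys Lyapunov's central limit theorem, $\tau^4\sum b_i\to U$ in probability, and $\tau^6\sum\|p_i\|\to0$. So (8) gives local convergence, and (7) controls the tails. ∎

By (7), averages of continuous functions bounded by a power of $\|\omega\|$ also converge. By compactness, they do so uniformly for bounded $\mu$.

The limiting renormalization-group equations involve only the measure proportional to $\exp(rx^2/2-x^4/24)\,dx$. Let $m(r)$ be its second moment and $-q(r)$ its fourth cumulant. Integration by parts gives
$$m'=3+3rm-m^2/2>0,\qquad q=2m^2-2m'.\tag10$$
A bar denotes the average over a Gaussian $r$ with mean $r_0=\mu/\sqrt U$ and variance $w$. Put $V=\overline{m^2}-\overline m^2$.

The new $\mu$ stays bounded only if $\overline m=\sqrt U$, which fixes $\mu=\mu^*(U,w)$. The other vertices then transform by the map
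$$\mathcal R:\qquad \tilde U=g^2\,\overline q/U,\qquad \tilde w=V/\overline q .\tag{11}$$
We also need
$$\rho=g\,\overline{m'}/U,\qquad\theta=w\,(\overline{m'})^2/V,\qquad\text{so that}\qquad\rho^2=\theta\,\tilde v/v.\tag{12}$$
It will turn out that $B^{1/2}\rho$ is the thermal multiplier.

The Hermite expansion $V=\sum_{j\ge1}w^j(\overline{m^{(j)}})^2/j!$ shows that $\theta<1$ for $w>0$, because $m$ is not linear. This is a strict form of the comparison between disorder and temperature used in [2, 5]. All these functions are smooth up to $w=0$, where $\theta=1$.

**Lemma 2.** *(i) On the line $w=0$, $\mathcal R$ has a unique fixed point. It attracts that line exponentially, uniformly on compact sets. There is $g_c>1$ such that $\rho>1$ at this point for $g<g_c$, and $\rho<1$ for $g>g_c$.*

*(ii) Some rectangle $\mathcal T=[U_-,U_+]\times[0,w_+]$ contains $(u,\Delta/u)$ and is mapped into its interior relative to $w\ge0$.*

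*Proof.* Regard $\gamma=q/m^2<2$ as a function of $U=m^2$. For $w=0$ the map is $\tilde U=g^2\gamma(U)$. Eliminating $r$ from (10) gives
$$mm''=3m^2+m'(m'-3-m^2/2),\qquad\frac{d\gamma}{dU}=\frac{U(2-\gamma)(3-\gamma)-6\gamma}{2U^2(2-\gamma)}.\tag{13}$$
Laplace's method gives $\gamma=U-\frac32U^2+\dots$ as $U\to0$, and $\gamma\to2$, $m'\to6$ as $U\to\infty$.

The numerator in (13) is positive for small $U$. At a zero its derivative would be $(2-\gamma)(3-\gamma)>0$, so it never vanishes.

The derivative of $\gamma/U$ has the sign of $(2-\gamma)(1-\gamma)-2\gamma/U$, which is negative for small $U$. At a zero of this expression we would have $\gamma<1$, and its derivative would be $-(3-2\gamma)\,d\gamma/dU<0$. So it never vanishes either.

Thus $0<d\ln\gamma/d\ln U<1$. This proves uniqueness and attraction, and shows that the fixed point increases with $g$.

At the fixed point $\rho^2=e^{l}$, where $e^l=m'^2/q=U(2-\gamma)^2/4\gamma$. By (13),
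$$U\frac{dl}{dU}=\frac{6-5\gamma}{4(2-\gamma)}-\frac{3(2+\gamma)}{4\gamma}(1-e^{-l}).$$
We have $l\sim U/2$ for small $U$, and $l\to-\infty$ for large $U$. The source term is positive for $\gamma<6/5$ and negative afterwards. Hence $l$ has exactly one zero. It is simple and lies at $\gamma>6/5$, and it defines $g_c$.

For (ii), fix $\beta<1$ with $\beta g^2>1$. Choose $\hat U$ such that $\gamma\ge\beta U$ for $U\le2\hat U$. Then $q/\beta$ dominates the convex function of $m^2$ that equals $m^4$ for $m^2\le\hat U$ and continues along its tangent. Jensen's inequality and $\overline{m^2}\ge U$ give $\overline q\ge\beta\,\overline{m^2}\min(U,\hat U)$. Therefore
$$\tilde U\ge\beta g^2\min(U,\hat U),\qquad\tilde w\le\frac1{\beta\min(U,\hat U)},\qquad\tilde U\le2g^2\,\overline{m^2}/\overline m^2 .$$
The last ratio is bounded for bounded $w$, since $\ln m$ is Lipschitz. Now choose $U_-$, $w_+$ and $U_+$ in that order. ∎

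Two regions of the flow are needed in more detail.

**Lemma 3.** *(i) For every small $U_1$, and for $g$ close enough to $1$, the set $\{U\le U_1,\ w\le1/4\}$ is invariant. Every orbit in it with $w>0$ reaches $w\ge1/6$. In this set*
$$\rho/g=1+O(U),\qquad1-\theta=2v\,(1+O(U)).$$

*(ii) For $g=g_c$, the fixed point on $w=0$ is asymptotically stable in the half-plane $w\ge0$.*

*Proof.* (i) For $r=-1/X\to-\infty$, (10) gives
$$m=X-\tfrac12X^3+\tfrac23X^5-\tfrac{11}8X^7+\dots,\qquad q=X^4-\tfrac72X^6+\tfrac{149}{12}X^8+\dots$$
Put $\lambda=r_0^{-2}$, so that $\lambda\sim U$. Expanding about $r_0$ and averaging gives, with errors $O(\lambda^3)$ inside the brackets,
$$\overline m=\lambda^{1/2}\big[1+(w-\tfrac12)\lambda+(3w^2-3w+\tfrac23)\lambda^2\big],$$
$$\overline q=\lambda^2\big[1+(10w-\tfrac72)\lambda+(105w^2-\tfrac{147}2w+\tfrac{149}{12})\lambda^2\big],$$
$$V=w\lambda^2\big[1+(8w-3)\lambda+(69w^2-51w+\tfrac{107}{12})\lambda^2\big].$$
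Hence
$$\ln(\tilde w/w)=(\tfrac12-2w)\lambda+Q_1(w)\lambda^2+O(\lambda^3),$$
$$\ln(\tilde U/g^2U)=(6w-\tfrac32)\lambda+Q_2(w)\lambda^2+O(\lambda^3),$$
with polynomials satisfying $Q_1(\frac14)=-\frac18$ and $Q_2(\frac14)=-\frac3{16}$.

For $w\le1/4$ and small $\lambda$, the first expression is at most $3\lambda(\frac14-w)$ and the second is at most $-\lambda^2/8$. This gives invariance when $\ln g$ is a sufficiently small multiple of $U_1^2$. Since $U$ is bounded below along an orbit, $w$ grows geometrically while $w<1/6$. The estimates of $\rho$ and $\theta$ follow from $m'\sim X^2$ and $m''\sim2X^3$.

(ii) Put $\chi=m'=U(2-\gamma)/2$. By (13),
$$\frac{d\chi}{d\gamma}=\frac{2\chi^2}{\chi(3-\gamma)-3\gamma}-\frac\chi{2-\gamma}.$$
On the line $\chi=6\gamma$ this equals $6\gamma(3-2\gamma)/[(5-2\gamma)(2-\gamma)]<6$. Since $\chi\sim\gamma$ initially, $\chi<6\gamma<12$ everywhere.

At the marginal point $q=\chi^2$, and $\gamma>6/5$ gives $\chi>3$. There (10) and (13) yield
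$$m^2=\frac{\chi(\chi+2)}2,\qquad mm''=\frac{\chi^2(8-\chi)}4,\qquad m'''=\frac{\chi^2(\chi^2-18\chi+60)}{8(\chi+2)}.$$
Regard $h_1=\ln(\tilde w/w)$ and $h_2=\ln(\tilde U/g^2U)$ as functions of $(r_0,w)$. At this point,
$$\partial_wh_1=\frac{m'm'''+m''^2/2-q''/2}{q}=\frac{\chi(3\chi^2-42\chi+68)-72}{16(\chi+2)}<0,$$
$$\partial_wh_2=\frac{q''}{2q}-\frac{2m''}m=\frac{3(\chi^2-2\chi+12)}{8(\chi+2)}>0.$$
Both $r_0$-derivatives are negative, by the proof of Lemma 2.

On the center manifold, $h_2$ is constant up to $O(w^2)$. So $r_0$ increases with $w$, and $\tilde w=w-cw^2+O(w^3)$ with $c>0$. The other eigenvalue lies in $(0,1)$, and stability follows from the center manifold theorem [18]. ∎

We now return to finite $L$ and construct the critical trajectory. Put $(\mu_0,U_0,v_0)=(t,u,\Delta)$. Let $(\mu_{k+1},U_{k+1},v_{k+1})$ be the vertices (6) of $P_k$, and write $\zeta_k=(U_k,w_k)$. Fix a large $K_0>2+\max_{\mathcal T}|\mu^*|$, and define
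$$I_0=[-K_0,K_0],\qquad I_{k+1}=\{t\in I_k:|\mu_{k+1}|\le K_0\}.$$
Choose $K$ so that the limiting laws of Lemma 1 with $|\mu|\le K_0$ and $\zeta\in\mathcal T$ satisfy the bounds defining $\mathcal K$ strictly.

Lemmas 1 and 2 then close an induction on $k$. On $I_k$ we have $\zeta_k\in\mathcal T$ and $P_k\in\mathcal K$. On $I_{k+1}$ we have $\mathbb Ea(p_k)=O(B^{-1/2})$, and hence
$$\mu_k=\mu^*(\zeta_k)+o(1),\qquad\zeta_{k+1}=\mathcal R\zeta_k+o(1).\tag{14}$$
At level $0$, the conclusions of Lemma 1 hold directly.

Dots denote $t$-derivatives. Put $\Lambda_k=\dot\mu_k$, and let $\rho_k=g\,\overline{m'}/U$ be evaluated at $(\mu_k,\zeta_k)$. It lies between $1/C$ and $C$.

**Lemma 4.** *Each $I_k$ is an interval, which $\mu_k$ maps increasingly onto $[-K_0,K_0]$. On $I_k$, $\Lambda_k$ is constant up to a factor $1+o(1)$, and*
$$\Lambda_{k+1}=B^{1/2}(\rho_k+o(1))\Lambda_k,\tag{15}$$
$$|\dot\varphi_k|\le C\Lambda_k,\qquad\ddot\varphi_k=\Big(\frac{\rho_k}{2g}+o(1)\Big)\Lambda_k^2,\qquad|\dddot\varphi_k|\le C\Lambda_k^3.\tag{16}$$

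*Proof.* We use smooth test functions, as in Lindeberg's method. For a function $\Phi$ on the convex set of even probability densities of finite norm, let
$$\|\Phi\|_n=\max_{j\le n}\sup_p\|\nabla^j\Phi(p)\|/\|p\|^3 .$$
For a linear functional $\delta$ of $\Phi$, let $\|\delta\|_n$ be the dual norm.

The derivatives $\partial_t^jP_k$ are such functionals, and they annihilate constants. For $\Delta>0$ they are signed measures, obtained by differentiating the Gaussian density. For $\Delta=0$ they are given by the chain rule.

Put $z(p)=F_p(\tau\,\cdot)-1$, measured in the norm $\sup_x|z(x)|/(1+x^4)$. It is affine in $p$, and
$$z(p)=\tau^2a\,x^2/2+O(\tau^4\|p\|x^4),$$
with the corresponding bound for its derivative in $p$.

Single out $j\le3$ factors in (5), and let $\omega$ be the normalized product of the others. Let $\Gamma(z_1,\dots,z_j)$ be either $\Phi$ evaluated at the normalization of $\omega\prod(1+z_i)$, or $\ln\omega(\prod(1+z_i))$.

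For $z_i$ on the segment from $0$ to $z(p_i)$, Hölder's inequality gives
$$e^{-\tau^2x^2/2}\le1+z_i\le\|p_i\|^\tau e^{\tau x^2/4}.$$
By Jensen's inequality the normalizing factor is at least $\|\omega\|^{-1}$. Hence the derivatives of $\Gamma$ of order $n\le6$ are bounded by $C\,\omega(e^{2x^2})^C\prod\|p_i\|$, times $\|\Phi\|_n$ in the first case. By (7), the factor depending on $\omega$ has bounded mean.

For one variable and $n\ge2$, Taylor's formula now shows that
$$\Gamma(z(p))-\Gamma(0)-\tfrac12\tau^2a(p)\,\nabla\Gamma(0)[x^2]$$
has $\|\cdot\|_n$-norm $O(\tau^4)$. Indeed, its value and first derivative are second-order remainders, and each further derivative carries a factor $\tau^2$. Write $\delta\mu=B\tau^2\delta(a)$. Since $B\tau^4$ is bounded,
$$B\,\delta(\mathbb E\Gamma)=\tfrac12\,\delta\mu\;\mathbb E\nabla\Gamma(0)[x^2]+O(\|\delta\|_n).\tag{17}$$

Apply (17) to each variable in turn. For $\sum n_i\le6$, this gives
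$$B^j\,|(\delta_1\otimes\dots\otimes\delta_j)(\mathbb E\Gamma)|\le C\prod_i(|\delta_i\mu|+\|\delta_i\|_{n_i}).\tag{18}$$
In the first case the right side carries the factor $\|\Phi\|_{\sum n_i}$. For $j=2$ the leading term is $\frac14\delta_1\mu\,\delta_2\mu\,\mathbb E\nabla_1\nabla_2\Gamma(0)[x^2,x^2]$, and every other term contains a factor $\|\delta_i\|_{n_i}$.

We prove by induction that, on $I_k$,
$$\|\partial_t^jP_k\|_{2j}\le C\Lambda_k^j\qquad(j=1,2,3),\tag{19}$$
together with (15) and (16). Level $0$ is an explicit single-site integral, with $\Lambda_0=1$.

Given the claims at level $k-1$, the functional $\delta=\partial_t^jP_{k-1}$ satisfies
$$\|\delta\|_{2j}\le CB^{-j/2}\Lambda_k^j,\qquad|\delta\mu|\le CB^{(1-j)/2}\Lambda_k^j,$$
and $\delta\mu=\Lambda_k$ when $j=1$. Differentiate the product law $P_{k-1}^{\otimes B}$ and use (18). Everything except the term built from $j$ copies of $\Lambda_k$ is smaller by a factor $O(B^{-1/2})$. So (19) holds at level $k$ with a constant that does not grow.

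For $\Phi=a$, we have $\nabla\Gamma(0)[x^2]=\operatorname{Var}_\omega(x^2)$. For the logarithm, the mixed second derivative is the same variance. By Lemma 1 its mean is $2\overline{m'}/U+o(1)$. This proves (15) and (16).

The bound $|\dot\Lambda_k|\le CB^{-1/2}\Lambda_k^2$ gives $|d\ln\Lambda_k/d\mu_k|\le CB^{-1/2}$, so $\Lambda_k$ is nearly constant on $I_k$. Finally, at the two ends of $I_k$, $\mathbb Ea(p_k)$ has opposite signs and modulus at least $1/C$. Thus $\mu_{k+1}$ sweeps the whole window. ∎

The intervals $I_k$ shrink to a point $t_c$. Let $n(t)$ be the first $k$ with $t\notin I_k$. The correlation length $\xi(t)=L^{n(t)}$ is the scale at which the flow leaves the critical window.

From now on $\Lambda_k$, $\rho_k$ and $\zeta_k$ are evaluated at $t_c$. Put
$$s_k=B^{-k}\Lambda_k^2,\qquad s_0=1,\qquad s_{k+1}/s_k=\rho_k^2+o(1).$$
By (16), $s_k$ is, up to a bounded factor, the contribution of level $k$ to the specific heat.

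**Lemma 5.** *Let $g\ne g_c$. If $\Delta>0$ or $g>g_c$, then $s_{n+j}\le C_\Delta e^{-j/C_\Delta}s_n$ for all $n,j$. Moreover, $\sum_ks_k$ is of order $1/\Delta$ for $g<g_c$ (infinite if $\Delta=0$) and of order $1$ for $g>g_c$.*

*Proof.* By (12), the product of $\rho^2$ over $n_1$ steps of $\mathcal R$ is
$$\Pi(\zeta)=\Theta(\zeta)\,v(\mathcal R^{n_1}\zeta)/v(\zeta),$$
where $\Theta$ is continuous and $\Theta<1$ for $v>0$. By (14), $s_{k+n_1}/s_k=\Pi(\zeta_k)+o(1)$.

Let $g>g_c$. By Lemma 2 there are $n_1$ and $v_*>0$ with $\Pi\le1/2$ for $v\le v_*$. With $\hat v=\max(v,v_*)$, we get $\Pi\le(1-1/C)\,\hat v(\mathcal R^{n_1}\zeta)/\hat v(\zeta)$ on all of $\mathcal T$. The ratios telescope, giving decay uniformly in $\Delta$.

Let $g<g_c$. By Lemma 2 there are $n_1$ and $v_*>0$ with
$$v(\mathcal R^{n_1}\zeta)\ge\min(2v(\zeta),v_*)\quad\text{on }\mathcal T.\tag{20}$$
If $\Delta>0$, then (14) gives $v_{jn_1}\ge\min(\Delta,v_*/2)$ for all $j$. So $\Theta$ stays away from $1$, and telescoping again gives decay. If $\Delta=0$, then $v_k=0$ and $s_k$ eventually grows geometrically.

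For $\Delta>0$, dominated convergence as $L\to\infty$ gives
$$\sum_ks_k\to\frac1\Delta\sum_kv_k\prod_{j<k}\theta_j,$$
with the right side taken along the exact orbit of $\mathcal R$. On that orbit,
$$\sum_k(1-\theta_k)\prod_{j<k}\theta_j=1.\tag{21}$$
Since $1-\theta\le Cv$, this gives the lower bound. For the upper bound, (20) shows that the $v_k$ grow geometrically until they are of order $v_*$. After that $\theta_k\le1-1/C$. ∎

To pass to thermodynamics, define
$$e=\sum_kB^{-k}\dot\varphi_k(t_c),\qquad c_n=\sum_{k<n}B^{-k}\ddot\varphi_k(t_c),\qquad c_*=\lim_nc_n\le\infty,$$
$$D(y)=f(t_c+y)-f(t_c)-ey,\qquad D_n(y)=\varphi_n(t_c+y)-\varphi_n(t_c)-y\dot\varphi_n(t_c).$$

**Lemma 6.** *For $y\ne0$ and $n=n(t_c+y)$,*
$$|2D(y)/y^2-c_n|\le Cs_n.\tag{22}$$
*If instead $t_c+y\in I_n$ and $\Lambda_n|y|\ge1/C$, then*
$$2D(y)/y^2\ge c_n+s_n\big[2D_n(y)/(\Lambda_ny)^2-o(1)\big].\tag{23}$$

*Proof.* For $n=0$, (22) follows from $|y|\ge1$ and $|f(t)|\le C(1+t^2)$. For $n\ge1$, Lemma 4 gives
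$$\frac1{C\Lambda_n}\le|y|\le\frac C{\Lambda_{n-1}},\qquad|\mu_n(t_c+y)|\le C\Lambda_n|y|.\tag{24}$$
By (16), the levels $k<n$ contribute $c_ny^2/2$ to $D$, with error
$$C\sum_{k<n}B^{-k}\Lambda_k^3|y|^3\le Cs_ny^2.\tag{25}$$
By (7), $\varphi_n$ changes by at most $C(1+\mu_n^2)$. By (2) and (7), the levels $k>n$ sum to a number between $0$ and $B^{-n}\mathbb E\ln\|p_n\|\le CB^{-n}(1+|\mu_n|)$. The linear terms with $k\ge n$ total at most $CB^{-n}\Lambda_n|y|$. By (24), each of these contributions to $D$ is $O(s_ny^2)$.

In the situation of (23), $\Lambda_n|y|\le C$, so the left side of (25) is $O(B^{-n-1/2})$. The levels $k>n$ are nonnegative at $t_c+y$. At $t_c$ they total $O(B^{-n-1}\ln J)$, and their linear terms total $O(B^{-n-1/2})$. All these errors are $o(1)\,s_ny^2$. ∎

Set $\vartheta=t-t_c+\kappa e$ and $t'=t_c+y$. Then (3) becomes the problem of finding the extremum of
$$D(y)-(y-\vartheta)^2/2\kappa.\tag{26}$$
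Define the threshold coupling by
$$1/\kappa_c=\sup_{y\ne0}2D(y)/y^2\ \ \ge3/u .$$

Below, $\asymp$ and $O(\cdot)$ refer to a neighborhood of the transition, and their constants may depend on all parameters, including $L$.

**Theorem.** *Fix $d\ge1$, $u>0$, $\Delta\in[0,1]$ and $g>1$ with $g\ne g_c$. Let $L$ be sufficiently large and $\sigma=d/2+\ln g/\ln L$.*

*(a) In the rigid system, $\mathcal M=0$ for $t\le t_c$ and $\mathcal M\asymp\xi^{-(d-\sigma)/2}$ for $t>t_c$. At $t_c$, an isolated level-$n$ block has $\mathbb E\langle(\sum S_i)^2\rangle\asymp L^{n(d+\sigma)}$, that is, $\eta=2-\sigma$. If $\Delta>0$ or $g>g_c$, then $c_*<\infty$ and*
$$D(y)=c_*y^2/2+O(\xi^{-d}),\qquad\xi\ge\mathrm{const}\cdot|y|^{-\nu_0}\quad\text{for some }\nu_0>2/d.$$

*(b) The threshold satisfies $\Delta/C\le\kappa_c\le C\Delta$ for $g<g_c$, and $\kappa_c\ge1/C$ for $g>g_c$. For $\kappa_c<\kappa<u/3$ the magnetization appears with a jump. If $\kappa_c>0$ and $\kappa<\kappa_c$, including all negative $\kappa$, the transition occurs at $\vartheta=0$ and is continuous, with*
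$$y/\vartheta\to(1-\kappa c_*)^{-1},\qquad\xi(t_c+y)\asymp\xi(t_c+\vartheta),\qquad\mathcal M_\kappa(t)\asymp\mathcal M(t_c+\vartheta).$$

*(c) There are $u_1>0$ and $g_1>1$ such that, for $u\le u_1$, $g\le g_1$ and $0<\Delta\le u/16$, one has $\kappa_c<1/c_*<u/3$. The critical line then ends at a critical end point. At $\kappa_c$ the critical state coexists with a second phase, and the jump of $y$ stays bounded away from zero as $\kappa\downarrow\kappa_c$.*

*(d) For each $u$, if $(g,\Delta)$ is close enough to $(g_c,0)$ and $\Delta>0$, then $\kappa_c=1/c_*<u/3$ is a tricritical point. The jump vanishes as $\kappa\downarrow\kappa_c$. At $\kappa=\kappa_c$ the transition is continuous, with $|\vartheta|\asymp\xi^{-d}/|y|$ and $\xi=\xi(t_c+y)$.*

*Proof of (a).* At $t_c$ we have $\mathbb E\langle Y^2\rangle=1+o(1)$ at every level, which gives $\eta$.

For $t\in I_n$, take $h=L^{-n(d+\sigma)/2}$. By convexity in $h$, (2) and (7),
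$$h\mathcal M\le B^{-n}\,\mathbb E\ln\langle e^{Y^2+Y}\rangle\le CB^{-n}.$$
This is the upper bound on $\mathcal M$. It gives $\mathcal M(t_c)=0$, and monotonicity covers $t<t_c$.

For the lower bound, consider a block of level $k+1$ and put $\hat Y=L^{-(d+\sigma)/2}\sum_i\langle|Y_i|\rangle$, with averages in the isolated sub-blocks. Restricting all $Y_i$ to be positive and using Jensen's inequality gives $Z_{k+1}\ge2^{-B}e^{J\hat Y^2/2}$. So the Gibbs probability of $|Y|\le\hat Y-z$ is at most $2^Be^{-Jz^2/2}$ for $z\ge0$.

Integrating over $z$, the means $\mathcal Y_k=\mathbb E\langle|Y|\rangle$ satisfy
$$\mathcal Y_{k+1}\ge L^{(d-\sigma)/2}(\mathcal Y_k-2).$$
If $K_0$ is large, Lemma 1 gives $\mathcal Y_n\ge4$ at the right end of $I_n$. Then $\mathcal Y_k\ge L^{(k-n)(d-\sigma)/2}$ for all $k\ge n$. Since $\langle e^{h\sum S_i}\rangle\ge\frac12e^{h\langle|\sum S_i|\rangle}$, we obtain $\mathcal M\ge L^{-n(d-\sigma)/2}$ at that point, and hence to its right.

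The remaining claims follow from Lemma 5 and (22). Indeed, (24) gives $s_ny^2\asymp B^{-n}=\xi^{-d}$, while $s_n$ decays geometrically.

*Proof of (b).* By (16), the bracket in (23) is positive. So (22) and (23) give
$$c_*\le1/\kappa_c\le C\sum_ks_k\le C^2c_*,$$
and Lemma 5 gives the bounds on $\kappa_c$. In all cases, (22) and (24) show that $D(y)/y\to0$ as $y\to0$.

Let $\kappa>\kappa_c$. If $y=0$ maximized (26), then $D'(0)=0$ would force $\vartheta=0$. It would follow that $D\le y^2/2\kappa$ everywhere, a contradiction. The set of maximizers has a closed graph and increases with $\vartheta$ from $-\infty$ to $+\infty$. So at some $\vartheta$ there are maximizers $y_-<0<y_+$. By (a) and (4), the magnetization jumps there.

Let $0<\kappa<\kappa_c$. Comparison with $y=0$ shows that a maximizer has the sign of $\vartheta$ and satisfies $|y|\le2|\vartheta|/(1-\kappa/\kappa_c)$. For $\kappa<0$, convexity gives $|y|\le|\vartheta|$.

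In both cases $(y-\vartheta)/\kappa$ is a subgradient of $D$ at $y$. By convexity and (a), it is asymptotic to $c_*y$. This gives the limit of $y/\vartheta$. By (24), multiplying $y$ by a constant changes $n$ by a bounded amount. The claims about $\xi$ and $\mathcal M_\kappa$ now follow from (a) and (4).

*Proof of (c).* The exact orbit stays in the set of Lemma 3(i). Combining that lemma with (12), (16) and (21), started at level $n$, we find
$$\lim_{L\to\infty}\frac{c_*-c_n}{s_n}=\frac{1+O(U_1)}{4v_n}\tag{27}$$
for each fixed $n$. For $n=0$ this gives $c_*>3/u$.

Now fix $n$ with $w_n\ge1/6$ on the exact orbit. The right side of (27) is then at most $(3/2+O(U_1))/U_n$.

Take $y>0$ with $\Lambda_ny=\varrho\sqrt{U_n}$, where $\varrho$ is a large constant, and enlarge $K_0$ so that $t_c+y\in I_n$. By (16), the bracket in (23) tends, as $L\to\infty$, to
$$\frac1{U_n}\int_0^1(1-\lambda)\,\overline{m'}(r_0+\lambda\varrho,w_n)\,d\lambda .$$
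Since $m'(+\infty)=6$, this is close to $3/U_n$ for large $\varrho$. Hence $2D(y)/y^2>c_*$, that is, $\kappa_c<1/c_*$.

The ratio $2D/y^2$ tends to $c_*$, $3/u$ and $0$ at $0$, $+\infty$ and $-\infty$, respectively. So its supremum is attained at some $y_1\ne0$. At $\kappa=\kappa_c$ and $\vartheta=0$, both $0$ and $y_1$ maximize (26).

For $\kappa>\kappa_c$, the function $y^2/2\kappa-D$ lies strictly above its chord between $0$ and $y_1$. No maximizer lies in that open interval, so $y_+-y_-\ge|y_1|$.

*Proof of (d).* By Lemma 3(ii), the marginal fixed point has arbitrarily small compact neighborhoods that are mapped into their interiors. This property survives a small change of $g$ and the errors in (14).

For $(g,\Delta)=(g_c,0)$, the orbit enters such a neighborhood, and $\rho_k\to1$ exponentially. So all partial products of $\rho_k^2$ are at least $1/C$. By continuity, for nearby $(g,\Delta)$ the same holds up to the entry time. After entry, $\rho_k$ stays as close to $1$ as we wish.

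Therefore $\inf_n(c_*-c_n)/s_n$ can be made larger than $3/u$ and larger than twice the constant in (22). With Lemma 5 it follows that
$$W(y):=c_*y^2/2-D(y)\asymp s_ny^2>0\quad\text{for all }y\ne0.$$
Thus $\kappa_c=1/c_*<u/3$. Also $W\asymp\xi^{-d}$ near $0$ and $W\asymp y^2$ at infinity.

Up to a constant, (26) equals
$$-W(y)+(c_*-1/\kappa)y^2/2+\vartheta y/\kappa .$$
As $\kappa\downarrow\kappa_c$, maximizers of opposite signs can coexist only if $\vartheta\to0$, and then both tend to zero.

At $\kappa=\kappa_c$, comparing a maximizer $y$ with $0$ and with $2y$ gives $W(y)\le c_*\vartheta y\le W(2y)$. This is the last claim. ∎

Part (a) gives the strict inequalities $\nu>2/d$ and $\alpha<0$, in the sense of bounds. Part (b) shows that every power law for $\xi$ or $\mathcal M$ in the rigid system holds unchanged in the compressible one. If $\xi\asymp|y|^{-\nu}$, part (d) gives the tricritical exponent $\nu/(d\nu-1)=\nu/(1-\alpha)$ anticipated in [10]. The mechanism in (c) corresponds to the negative specific-heat amplitude ratio of the $\sqrt\varepsilon$-expansion [19]: the specific heat is larger on the ordered side than at $t_c$, so a first-order transition arrives before the tricritical condition is met. The regimes are collected in the table.

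| Regime | Threshold $\kappa_c$ | Behavior for $\kappa<\kappa_c$ | End of the critical line |
|---|---|---|---|
| $\Delta=0$, $g<g_c$ | $0$ | not treated | first order for all $0<\kappa<u/3$ |
| $\Delta>0$, $g<g_c$ | of order $\Delta$ | as in the rigid system | see the next two rows |
| $g$ near $1$, small $u$, $0<\Delta\le u/16$ | below $1/c_*$ | as in the rigid system | critical end point |
| $g$ near $g_c$, small $\Delta>0$ | $1/c_*$ | as in the rigid system | tricritical point |
| $g>g_c$ | of order $1$ | as in the rigid system | tricritical near $g_c$ |

The proof concerns the hierarchical lattice. Since $L$ is large at fixed $g$, it does not reach the values $\sigma=1.8$ and $1.9$ of [12], and it does not show that $\nu$ exists as a limit. The numbers in [12] nevertheless point the same way. At the fixed points with $z=w$, where that model is isomorphic to the rigid one, they give $\nu=0.686$ and $0.721$. Both exceed $2/3$, so the elastic crossover exponent $\alpha$ would be negative there.

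In the hierarchical model, then, elastic deformations destroy the continuous transition of the pure magnet whenever $g<g_c$ and $\kappa>0$. They leave the critical behavior of the disordered magnet unchanged up to a coupling of the order of the disorder variance.
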